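\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Stab}{\operatorname{Stab}^\dagger}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\McL}{\mathrm{McL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Hyperk\"ahler varieties with a large sporadic group]{Hyperk\"ahler varieties with a large sporadic group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study actions of sporadic simple groups on smooth moduli spaces of sheaves on K3 surfaces in arbitrary characteristic.
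We prove that the Higman--Sims group acts on such a variety exactly in characteristic $2$,
and that the McLaughlin group acts on one of dimension four exactly in characteristic $5$.
For every sporadic group larger than $M_{22}$ we determine the characteristics in which it acts.
\end{abstract}

\maketitle

\section{Introduction}

By Mukai's theorem \cite{Mu}, the finite symplectic groups of complex K3 surfaces are governed by the Mathieu group $M_{23}$,
yet no sporadic group acts on such a surface.
The same happens for complex hyperk\"ahler manifolds of $K3^{[n]}$-type.
Their finite symplectic groups are subgroups of Conway's group which fix a sublattice of rank at least $4$ in the Leech lattice
\cite{Hu}, \cite{Mo} (see also \cite{HM}, \cite{FWZ}),
and the list in \cite{GHV} shows that none of them is sporadic.

In positive characteristic the sporadic groups start to act.
Dolgachev--Keum \cite{DK} and Kond\=o \cite{Ko} found $M_{11}$ and $M_{22}$ on a supersingular K3 surface in characteristic $11$.
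This surface is a very special member of the family with an automorphism of order $11$,
whose generic member has Picard number $2$ by Sch\"utt \cite{Sc}.
Recent work on finite groups in positive characteristic, such as \cite{OS} and \cite{WZ}, also concerns surfaces.
No sporadic group larger than $M_{22}$ fits into the cohomology of a K3 surface,
so to go further one has to raise the dimension.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$.
By a \emph{moduli space} we mean the moduli space $M=M_H(v)$ of stable sheaves on a K3 surface over $k$,
where $v$ is a primitive Mukai vector of positive rank with $v^2=2n-2\geq 2$, and $H$ is a $v$-generic polarisation.
This is a smooth projective symplectic variety of dimension $2n$ which lifts to a hyperk\"ahler variety of $K3^{[n]}$-type.
We say that a group \emph{acts} on $M$ if it acts by biregular automorphisms, and faithfully on $H^2_{\text{\'et}}(M,\Q_l)$ for $l\neq p$.
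Over $\C$ every faithful action has the latter property.

\begin{Theorem}
\label{thm}
\begin{enumerate}[(i)]
\item
The Higman--Sims group $\HS$ acts on a moduli space over $k$ if and only if $p=2$.
In that case it acts on one of dimension $8$.
\item
The McLaughlin group $\McL$ acts on a moduli space of dimension $4$ over $k$ if and only if $p=5$.
\end{enumerate}
\end{Theorem}

For comparison, $\McL$ has order $898\,128\,000$,
while a finite symplectic group of a complex fourfold of $K3^{[2]}$-type has order at most $29\,160$ by \cite{HM}.
If the dimension is allowed to vary, we obtain a complete answer for all but the three smallest Mathieu groups.

\begin{Theorem}
\label{thm2}
Let $G$ be a sporadic simple group other than $M_{11}$, $M_{12}$, $M_{22}$.
Then $G$ acts on some moduli space over $k$ if and only if $p>0$ and one of the following holds:
\begin{enumerate}[(i)]
\item $G=\HS$ and $p=2$;
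\item $G=\McL$ and $p$ does not split in $\Q(\sqrt{-15})$;
\item $G=M_{23}$ and $p$ does not split in $\Q(\sqrt{-23})$.
\end{enumerate}
\end{Theorem}

The groups $M_{11}$ and $M_{22}$ act on Hilbert schemes of the surface in characteristic $11$ mentioned above.
We do not decide whether $M_{12}$ can act,
and our non-existence statements are proved for moduli spaces only, not for their deformations.

The construction combines two known ideas.
Following Kond\=o \cite{Ko}, we glue the coinvariant lattice of the group into a supersingular lattice, here the Mukai lattice.
Following Huybrechts \cite{Hu}, we let the group act on the derived category with a fixed stability condition.
The delicate point is whether the resulting moduli space is smooth.
For $\HS$ this can be arranged through a partial gluing which exists only in characteristic $2$.
For the converse we cannot assume that the automorphisms come from the derived category.
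Instead we recover a sublattice of the Leech lattice from the curve classes on $M$,
and find a short vector in it which is incompatible with an invariant polarisation.

Section \ref{s:background} collects what we need about moduli spaces, stability conditions and the Leech lattice.
Theorem \ref{thm} is proved in Section \ref{s:proof}.
Section \ref{s:p} treats the remaining characteristics and completes the proof of Theorem \ref{thm2}.

\section{Background}
\label{s:background}

\subsection{Moduli spaces}

Let $X$ be a K3 surface over $k$. Its Mukai lattice is
\[
N=\Z\oplus\NS(X)\oplus\Z,\qquad \langle (r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's.
\]
A \emph{root} is a vector of square $-2$.
If $p>0$, then $X$ lifts to a discrete valuation ring of characteristic zero
together with any ten divisor classes of which one is ample
(\cite[Prop.~A.1]{LO}, \cite[Prop.~1.5]{Ch}).
If $H$ and $v$ lift, then $M=M_H(v)$ is the special fibre of the relative moduli space.
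The latter is projective by \cite{La},
and it is smooth because the trace identifies the obstructions of a stable sheaf with those of its determinant.
Thus the standard results over $\C$ from \cite{Y} carry over, cf.~\cite[\S 2]{Ch} and \cite{FL}.
In particular $b_2(M)=23$, and a quasi-universal family induces an isomorphism
\[
\theta:\; v^\perp\otimes\Q\;\longrightarrow\;\NS(M)\otimes\Q,\qquad \theta(x)^{2n}=(2n-1)!!\,(x^2)^n,
\]
where $v^\perp\subset N$.
We identify the two spaces.
Automorphisms of $M$ then act on $v^\perp\otimes\Q$ by isometries.

It is not clear that they preserve the lattice $v^\perp$ at the prime $p$.
We therefore work with curves.
Let $\pr$ denote the orthogonal projection onto $v^\perp\otimes\Q$, and put
\[
C=\pr(N).
\]

\begin{Lemma}
\label{lem:curves}
\begin{enumerate}[(i)]
\item
The linear forms on $v^\perp\otimes\Q$ defined by $1$-cycles on $M$ are exactly the forms $\langle\,\cdot\,,y\rangle$ with $y\in C$.
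In particular, $C$ is stable under $\operatorname{Aut}(M)$.
\item
If $h\in v^\perp$ is ample, then $y^2\leq -4$ for every non-zero $y\in C\cap h^\perp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By Tsen's theorem, a morphism from a smooth projective curve $\Gamma$ to $M$ comes from a sheaf $\mathcal E$ on $\Gamma\times X$.
By Grothendieck--Riemann--Roch, $\theta(x)\cdot\Gamma=\langle x,a\rangle$,
where $\pm a\in N$ is the Mukai vector of the derived direct image of $\mathcal E$ on $X$.
Conversely, let $a\in N$ and lift $X$ together with $H$, $v$ and $a$.
On the lifted moduli space, $\langle\,\cdot\,,a\rangle$ is an integral Hodge class in $H_2$.
On a projective manifold of $K3^{[n]}$-type, every such class is the class of a $1$-cycle \cite{MO}.
This cycle specialises to $M$.

(ii) Suppose that $y^2>-4$.
After changing the sign of $y$ if necessary, we can write $y=\pr(a)$ with $a\in N$ and $0\leq\langle a,v\rangle\leq v^2/2$.
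Since $a^2\geq y^2$ and $N$ is even, we have $a^2\geq -2$.
Lift $X$ together with $H$, $v$, $h$ and $a$. Then $h$ stays ample.
But over $\C$ no ample class is orthogonal to such a vector $a$, by \cite[Thm.~12.1]{BM2}.
\end{proof}

Suppose that $X$ is supersingular, i.e.~of Picard number $22$.
Then $N$ has signature $(2,22)$, and $N^\vee/N\cong(\Z/p)^{2\sigma}$ with Artin invariant $1\leq\sigma\leq 10$.
The Chern class map
\begin{equation}
\label{eq:c1}
\NS(X)\otimes k\longrightarrow H^1(X,\Omega^1)
\end{equation}
has a kernel of dimension at least $\sigma$.
The space $N\otimes\Q_l$ is hyperbolic (a sum of hyperbolic planes) for all $l\neq p$.
Since $2-22\not\equiv 0 \bmod 8$, Hilbert reciprocity shows that
\begin{equation}
\label{eq:nonsplit}
N\otimes\Q_p \text{ is not hyperbolic.}
\end{equation}
In every characteristic $p>0$ there is a surface with $\sigma=1$.
For odd $p$ its discriminant form is the anisotropic form on $(\Z/p)^2$.
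For $p=2$ it takes the value $1\in\Q/2\Z$ on all three non-zero elements.
We refer to \cite{A}, \cite{Og}, \cite{RS} for these facts.
By \cite[Cor.~1.13.3]{Ni}, the signature and this discriminant form determine the lattice $N$.

\subsection{Stability conditions}
\label{ss:stab}

Let $X$ be supersingular with $\sigma=1$.
Denote by $\mathcal P_0^+$ the set of $\Omega\in N\otimes\C$ whose real and imaginary parts span a positive definite plane,
with the standard orientation, which is not orthogonal to any root.
Such an $\Omega$ defines the central charge $Z=\langle\Omega,\,\cdot\,\rangle$.
Let $\Stab$ be the distinguished component of the space of stability conditions on $D^b(X)$.
We use the following results of Bridgeland \cite{Br}.

\begin{enumerate}
\item[(S1)]
$\Stab$ is a covering space of $\mathcal P_0^+$.
The autoequivalences which preserve $\Stab$ and act trivially on $N$ permute each fibre simply transitively
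\cite[Thm.~1.1]{Br}.
\item[(S2)]
If no object of class $v$ is strictly $\tau$-semistable,
then the set of semistable objects of class $v$ is constant near $\tau$ \cite[\S 9]{Br}.
\item[(S3)]
Suppose that $Z(0,0,1)\neq 0$ and that no root $\delta$ has $Z(\delta)\in\R\, Z(0,0,1)$.
Then an autoequivalence fixing the class $(0,0,1)$ takes $\tau$, up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$,
to a standard stability condition $\tau_{\beta,\omega}$ with $\omega$ ample.
The admissible pairs $(\beta,\omega)$ form an open set.
If $E$ is a $\mu_\omega$-semistable sheaf of slope $\beta\cdot\omega$, then $E[1]$ is $\tau_{\beta,\omega}$-semistable of phase $1$.
Every stable object of phase $1$ is either a skyscraper sheaf or of this form with $E$ a $\mu_\omega$-stable bundle
\cite[\S\S 10--13]{Br}.
\end{enumerate}

Bridgeland works over $\C$.
Apart from Serre duality, Riemann--Roch and the Hodge index theorem, his arguments need two facts about $X$,
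and both hold in our situation.
The first is the existence of $\mu$-semistable sheaves whose Mukai vector is a given root of positive rank.
This follows from the complex case by lifting $X$ and specialising.
The second is that an automorphism of $X$ acting trivially on cohomology is trivial.
This holds in every characteristic, see \cite{Og}, \cite{RS} and \cite[Thm.~1.4]{Ke}.

Let $\widetilde O^+(N)$ be the group of isometries which act trivially on $N^\vee/N$ and preserve the orientation of positive planes.
By \cite[Prop.~3.3, 3.4]{GHS} it is generated by the multiplications with $\exp(c)$ for $c\in\NS(X)$
and the reflection in $(1,0,1)$.
These isometries are induced by tensoring with line bundles and by the spherical twist in $\OO_X$.
All these functors preserve $\Stab$.
For the twist, this holds because it takes $\OO_x$ to $\mathcal I_x[1]$,
and the ideal sheaves $\mathcal I_x$ are all stable for a suitable $\tau_{\beta,\omega}$ by \cite[\S 14]{Br}.
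Moreover a primitive isotropic vector $w$ has $\langle w,N\rangle=\Z$, as the discriminant form is anisotropic.
With Eichler's criterion \cite[Prop.~3.3]{GHS} we obtain:

\begin{enumerate}
\item[(S4)]
Every element of $\widetilde O^+(N)$ is induced by an autoequivalence preserving $\Stab$.
This group is transitive on primitive isotropic vectors.
\end{enumerate}

\subsection{The Leech lattice}
\label{ss:leech}

Let $\Lambda$ be the positive definite Leech lattice.
Each of our three groups is the pointwise stabiliser of a primitive sublattice $B\subset\Lambda$ of rank $2$ and determinant $D$
\cite[Ch.~10]{CS}:
$$
\begin{array}{c|ccc}
\hline
G & \HS & \McL & M_{23}\\
\hline
&&&\\[-2mm]
B & \begin{pmatrix}6&4\\4&6\end{pmatrix} & \begin{pmatrix}4&1\\1&4\end{pmatrix} & \begin{pmatrix}4&1\\1&6\end{pmatrix}\\[4mm]
D & 20 & 15 & 23\\
\hline
\end{array}
$$
In each case $B^\perp\otimes\Q$ is absolutely irreducible of dimension $22$,
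and it is the only non-trivial irreducible representation of dimension at most $23$ \cite{ATLAS}.
The negative definite lattice $B^\perp(-1)$ has no roots.
Its discriminant form is that of $B$, and $G$ acts trivially on it.

We shall also need the reductions of this representation modulo primes $l$, see \cite{JLPW}.
For $\HS$ it stays absolutely irreducible except for $l=2$ and $l=5$,
where the absolutely irreducible factors have dimensions $20,1,1$ and $21,1$.
For $\McL$ the exceptions are $l=3$ and $l=5$, with dimensions $21,1$.

\section{Proof of Theorem \ref{thm}}
\label{s:proof}

We first reduce the existence of an action to a problem on lattices, which we solve in \ref{ss:exe}.
The converse occupies \ref{ss:rational} to \ref{ss:end}.

\subsection{Strategy}

\begin{Proposition}
\label{prop}
Let $X$ be supersingular with $\sigma=1$.
Let $G$ be a finite group of isometries of $N$ which acts trivially on $N^\vee/N$.
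Assume that $\Pi=N^G$ is positive definite of rank $2$, and that $L=\Pi^\perp$ has no roots.
Let $v\in\Pi$ be a non-zero vector such that
\begin{equation}
\label{eq:prim}
\Z v\oplus L \text{ is primitive in } N.
\end{equation}
Then $G$ acts on a moduli space of dimension $v^2+2$.
\end{Proposition}

\begin{proof}
Choose a generator $h$ of $\Pi\cap v^\perp$ such that $\Omega=-v+ih$ lies in $\mathcal P_0^+$,
and let $\tau\in\Stab$ lie above $\Omega$.
The group $G$ fixes $\Omega$, so it is contained in $\widetilde O^+(N)$.
By (S4) and (S1), every $g\in G$ is induced by a unique autoequivalence $\Phi_g$ which fixes $\tau$.
By uniqueness, $g\mapsto\Phi_g$ is a homomorphism.

Let $a$ be the class of a Jordan--H\"older factor of a $\tau$-semistable object of class $v$.
Then $Z(a)=-\langle v,a\rangle+i\langle h,a\rangle$ is real and negative.
By \eqref{eq:prim} we have $a\in h^\perp=\Z v\oplus L$, and hence $\langle v,a\rangle\geq v^2$.
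Thus there is only one factor.
In other words, all semistable objects of class $v$ are stable.
The $\Phi_g$ permute those of a given phase.

It remains to identify these objects with sheaves.
We use the method of \cite{MYY} and \cite[\S 7]{BM1}.
The space $h^\perp\otimes\R$ has signature $(1,22)$, so it contains an irrational isotropic ray.
This ray is not orthogonal to $v$, since $L$ is definite.
Approximate it by rays of primitive isotropic vectors $w\in N$.
With the right choice of sign, $r=\langle v,w\rangle$ tends to $+\infty$.

We claim that for large $r$ the saturation $S$ of $\Z v+\Z w$ has no roots.
Choose a basis $u,w$ of $S$, and write $v=du+jw$ with $d>0$.
Put $r'=\langle u,w\rangle=r/d$ and $m=v^2/2$. Then
\[
m=d\,(d\,u^2/2+jr'),
\]
so $d$ divides $m$.
A root $xu+yw$ satisfies $x(x\,u^2/2+yr')=-1$, which forces $u^2/2\equiv -1\bmod r'$.
Then $r'$ divides $m+d^2$. This bounds $r$ and proves the claim.

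For $w$ far enough in the approximation, we can choose $h'\in S^\perp\otimes\R$ as close to $h$ as we like
and so general that $N\cap h'^\perp=S$.
Let $\tau'$ be the stability condition near $\tau$ above $-v+ih'$.
By (S2) it has the same semistable objects of class $v$ as $\tau$, and they are stable.
Its central charge is real and negative on $v$ and $w$, and it is not real on any root.
By (S4) and (S3), an autoequivalence $\Psi$ takes $w$ to $(0,0,1)$ and $\tau'$ to some $\tau_{\beta,\omega}$,
up to $\widetilde{\mathrm{GL}}{}_2^+(\R)$.
The vector $v'=-\Psi(v)$ has rank $r>0$ and slope $\beta\cdot\omega$.
After a small perturbation of $(\beta,\omega)$ which preserves this equality,
$\omega$ is proportional to a $v'$-generic polarisation $H$.

By (S3), the semistable objects of class $-v'$ and phase $1$ are now exactly the shifts $E[1]$ of the sheaves $E\in M_H(v')$.
The functors $\Psi\Phi_g\Psi^{-1}$ permute these sheaves.
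Being Fourier--Mukai transforms, they take flat families of them to flat families.
Hence $G$ acts on $M_H(v')$ by automorphisms.
The map $\theta$ is equivariant, so the action on cohomology is faithful.
\end{proof}

The symplectic form on $M$ is given by Serre duality, so an autoequivalence multiplies it by a scalar.
For a perfect group $G$ the above action is therefore symplectic.

\subsection{Execution}
\label{ss:exe}

Take $L=B^\perp(-1)$ as in \ref{ss:leech}.
We look for a positive definite even lattice $\Pi$ of rank $2$,
and for an anti-isometry between a subgroup $A\subset\Pi^\vee/\Pi$ and a subgroup of $L^\vee/L$,
such that the corresponding overlattice of $\Pi\oplus L$ has the discriminant form of $N$.
It is then isometric to $N$.
The action of $G$ extends to it by the identity on $\Pi$, and it is trivial on the discriminant group.
For primitive $v\in\Pi$, condition \eqref{eq:prim} says that
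\begin{equation}
\label{eq:glue}
(\Q v\cap\Pi^\vee)/\Z v \text{ meets } A \text{ trivially.}
\end{equation}

\emph{The group $\HS$ in characteristic $2$.}
Let $\Pi$ be a copy of $B$, with basis $b_1,b_2$ as in the table.
Its discriminant group is the orthogonal sum of the cyclic groups generated by
\[
b_1/2,\quad b_2/2,\quad (b_1+b_2)/5,\qquad\text{of squares}\qquad 3/2,\quad 3/2,\quad 4/5.
\]
The lattice $L$ has the same discriminant form.
Since $-1$ is a square modulo $5$, we can glue the $5$-parts completely.
The $2$-part for $\Pi\oplus L$ is $(\Z/2)^4$ with an orthogonal basis of elements of square $3/2$.
Here we glue only along the isotropic vector $(1,1,1,1)$.
What remains is the group of vectors of even weight modulo $(1,1,1,1)$.
Its three non-zero elements have square $3\equiv 1\bmod 2$.
Thus we obtain the lattice $N$ for $p=2$.

Take $v=b_1$. Then $\Q v\cap\Pi^\vee$ is generated by $b_1/2$,
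whereas the only element of order $2$ in $A$ is $(b_1-b_2)/2$.
So \eqref{eq:glue} holds, and $\HS$ acts on a moduli space of dimension $v^2+2=8$.

\emph{The group $\McL$ in characteristic $5$.}
For later use we allow $G=\McL$ or $M_{23}$.
Then $L^\vee/L$ is cyclic of order $D$, with a generator of square $4/D$. Consider
\begin{equation}
\label{eq:Pi}
\Pi=t\begin{pmatrix}a&1\\1&(D+1)/a\end{pmatrix},\qquad a\in\{2,4\},\quad t>0,\quad \gcd(t,2D)=1.
\end{equation}
The part of $\Pi^\vee/\Pi$ prime to $t$ is cyclic of order $D$, with a generator of square $at/D$.
Let $l$ be a prime dividing $D$.
If $-at$ is a square modulo $l$, we glue the $l$-parts.
Otherwise their sum is the anisotropic form on $(\Z/l)^2$.
Let $v$ be the first basis vector.
Then $(\Q v\cap\Pi^\vee)/\Z v$ has order $t$, while the order of $A$ divides $D$.
Hence \eqref{eq:glue} always holds.

Now take $D=15$, $a=2$, $t=1$.
Since $-2$ is a square modulo $3$ but not modulo $5$, we obtain the lattice $N$ for $p=5$.
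So $\McL$ acts on a moduli space of dimension $4$.

\subsection{Rational constraints}
\label{ss:rational}

We turn to the converse.
Let one of the three groups $G$ act on $M=M_H(v)$, for an arbitrary K3 surface $X$ over $k$.
Let $h\in v^\perp$ be an invariant ample class.

\begin{Lemma}
\label{lem:split}
The surface $X$ is supersingular, and $v^\perp\otimes\Q=\Q h\oplus V$, where $V$ is the $22$-dimensional representation of $G$.
Moreover $p>0$, and $p$ does not split in $\Q(\sqrt{-D})$.
\end{Lemma}

\begin{proof}
The representation on $H^2_{\text{\'et}}(M,\Q_l)$ has irreducible summands of dimensions $1$ and $22$.
The subrepresentation spanned by divisors has dimension $\rho(X)+1\geq 2$ and contains $h$.
So it is everything. This gives $\rho(X)=22$ and $p>0$.

The invariant form on $V$ is a rational multiple of that on $B^\perp\otimes\Q$.
Hence $V$ and $\Q v\oplus\Q h$ have determinant $D$ modulo squares.
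Suppose that $p$ splits in $\Q(\sqrt{-D})$.
Then every plane of determinant $D$ is hyperbolic over $\Q_p$.
Since $\Lambda\otimes\Q_p$ is hyperbolic, so is $B^\perp\otimes\Q_p$ by Witt cancellation, and so is $V\otimes\Q_p$.
It follows that $N\otimes\Q_p$ is hyperbolic, contradicting \eqref{eq:nonsplit}.
\end{proof}

\subsection{Recovering the Leech lattice}

From now on let $G=\HS$ or $\McL$, and let $p$ be odd. Put
\[
L=N\cap V,\qquad \Pi=L^\perp\subset N,\qquad C_0=C\cap V.
\]
Then $L\subset C_0\subset L^\vee$, and $C_0$ is $G$-stable by Lemma \ref{lem:curves}.

For a $G$-lattice $\Gamma$, let $[G,\Gamma]$ be the span of all $gx-x$ with $g\in G$, $x\in\Gamma$.
Since $G$ is perfect, $[G,\Gamma]$ has no non-zero quotient with trivial action.
For the same reason, $G$ acts trivially on every finite module whose composition factors are trivial.
Let
\[
P=[G,\Lambda]\subset B^\perp,
\]
and denote by $P^*$ its dual with respect to the Leech form.
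The action of $G$ is trivial on $B^\perp/P$, on the dual of this group, and on the discriminant group of $B^\perp$.
Hence it is trivial on $P^*/P$.

\begin{Lemma}
\label{lem:scale}
There is a $G$-isomorphism $V\cong B^\perp\otimes\Q$ under which
\[
P=[G,C_0]\subset C_0\subset P^*
\]
and the Mukai pairing is $-p^m$ times the Leech form, for some integer $m\leq 0$.
Moreover $P\otimes\Z_l\subset L\otimes\Z_l$ for all primes $l\neq p$.
\end{Lemma}

\begin{proof}
Fix a prime $l$. The reduction of $V$ modulo $l$ has exactly one non-trivial composition factor.
Let $\Gamma\subset\Gamma'$ be $G$-stable $\Z_l$-lattices without trivial quotients, scaled such that $\Gamma\not\subset l\Gamma'$.
The image of $\Gamma$ in $\Gamma'/l\Gamma'$ contains the non-trivial factor.
So $G$ acts trivially on the cokernel, which must vanish, and $\Gamma=\Gamma'$.
This shows that $[G,C_0]$ and $P$ are homothetic at every prime.
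We may thus identify them.
Since $P=[G,P]$ and $(g-1)C_0\subset P$ for all $g$, the Leech form is integral on $C_0\times P$.
That is, $C_0\subset P^*$.
The Mukai pairing is $-c$ times the Leech form, for some rational $c>0$.

Let $l\neq p$. Since $N\otimes\Z_l$ is unimodular, $v^\perp\otimes\Z_l$ is dual to $C\otimes\Z_l$.
So it is $G$-stable, and so is $L\otimes\Z_l$.
The discriminant group of the latter is isomorphic to that of $\Pi\otimes\Z_l$.
It has at most two generators, hence $G$ acts trivially on it.
It follows that $P\otimes\Z_l\subset L\otimes\Z_l$,
and that $G$ acts trivially on the discriminant group of $P\otimes\Z_l$ for the Mukai pairing.
The same holds for the Leech form.
As $P/lP$ has a non-trivial composition factor, $c$ must be an $l$-adic unit.
Hence $c=p^m$.

Suppose that $m>0$.
Then the Mukai pairing of $P$ with $P^*$ is divisible by $p$.
The $p$-part of $P^*/P$ is cyclic, because the reduction of $V$ modulo $p$ has at most one trivial factor.
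Since $L\subset P^*$, the Mukai pairing has rank at most $1$ on $L/pL$.

Let $W$ be the quotient of $N/pN$ by its radical $pN^\vee/pN$.
It is non-degenerate of dimension $24-2\sigma\geq 4$.
The image of $L$ in $W$ has codimension $e\leq 2$, so the pairing on it has rank at least $24-2\sigma-2e$.
We conclude that $\sigma=10$ and $e=2$.
In particular $L/pL$ contains the radical.
If $v$ were in $pN^\vee$, the linear form $v/p$ would vanish on $L/pL$ but not on the radical, because $v$ is primitive.
Hence $\langle v,N\rangle=\Z$.

This has two consequences. First, the congruence
\[
\langle\pr(a),\pr(a')\rangle\equiv-\langle a,v\rangle\langle a',v\rangle/v^2 \mod \Z\qquad(a,a'\in N)
\]
shows that $v^\perp=\{y\in C:\langle y,C\rangle\subset\Z\}$. So $v^\perp$ is $G$-stable.
Secondly, there is a universal sheaf $\mathcal E$ on $M\times X$.
Through determinant line bundles, it extends $\theta$ to a homomorphism from $N$ to the group of line bundles modulo numerical equivalence.
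Let $T\subset H^1(M,\Omega^1)$ be spanned by the classes of numerically trivial line bundles. We obtain a linear map
\[
\bar\theta:\; N\otimes k\longrightarrow H^1(M,\Omega^1)/T.
\]
The image $I$ of $v^\perp\otimes k$ is a quotient of a $G$-module which has a composition factor of dimension at least $21$.
Therefore
\begin{equation}
\label{eq:gap}
\dim I\leq 2\quad\text{or}\quad\dim I\geq 21.
\end{equation}
On $\NS(X)\subset N$, the map $2\theta$ is given up to sign by the integral cycle $c_1(\mathcal E)^2-2c_2(\mathcal E)$.
As $p$ is odd, $\bar\theta$ vanishes on the kernel of \eqref{eq:c1}.
Hence $\dim I\leq 24-10=14$.
On the other hand, the class of a line bundle in $H^1(M,\Omega^1)/T$ determines its degrees on curves modulo $p$, in a $k$-linear way.
By Lemma \ref{lem:curves}, $\dim I$ is thus at least the dimension of the image of $v^\perp$ in $W$, which is at least $3$.
This contradicts \eqref{eq:gap}.
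\end{proof}

For the Higman--Sims group we need two more facts about $P$.

\begin{Lemma}
\label{lem:HS}
Let $G=\HS$. Then $P=B^\perp$, and every class of order $2$ in $P^*/P$ contains a vector of Leech norm less than $4$.
\end{Lemma}

\begin{proof}
Use the standard coordinates on $\Lambda$, in which the norm is $\frac18\sum x_i^2$. We can take
\[
b_1=(5,1,1^{22}),\qquad b_2=(1,5,1^{22}),
\]
so that $G$ contains the permutation group $M_{22}$.
The first claim says that $\Lambda/[G,\Lambda]$ is torsion-free.
By duality this means that $(\Lambda/l\Lambda)^G=B/lB$ for all primes $l$.

Let $l$ be odd. Then $\Lambda/l\Lambda$ is the permutation module,
so its $M_{22}$-invariants are spanned by $b_1$, $b_2$ and the minimal vector $x=(-3,1^{23})$.
Choose $g\in G$ with $gx\neq x$. Then $gx-x$ has norm at most $16$, so it does not lie in $l\Lambda$.

Let $l=2$. The shortest vectors of a non-zero class in $\Lambda/2\Lambda$ form either a pair $\pm x$ or a coordinate frame \cite[Ch.~10]{CS}.
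If $G$ fixes a class of the first kind, then it fixes $x$, so $x\in B$.
It cannot fix a frame, since $5^3$ divides $|\HS|$ but not the order of the frame stabiliser $2^{12}{:}M_{24}$.
This proves the first claim.

The classes of order $2$ in $P^*/P\cong B^\vee/B$ correspond to $b_1/2$, $b_2/2$ and $(b_1-b_2)/2$.
It suffices to find minimal vectors $x\in\Lambda$ with these projections to $B\otimes\Q$,
since their projections to $P^*$ then have norm less than $4$.
Thus we need
\[
(x\cdot b_1,\,x\cdot b_2)=(3,2),\quad(2,3),\quad(1,-1),\qquad\text{where } x\cdot b_i=\tfrac18\Bigl(4x_i+\sum_j x_j\Bigr).
\]
For the first two, take $(2^8,0^{16})$ on an octad containing exactly one of the first two coordinates.
For the third, take $(2^4,(-2)^4,0^{16})$ on an octad containing both, with $x_1=2$ and $x_2=-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\label{ss:end}

The existence statements were proved in \ref{ss:exe}, and Lemma \ref{lem:split} excludes $p=0$.

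Suppose that $\HS$ acts on $M$ and that $p$ is odd.
The $2$-part of $P^*/P$ is $(\Z/2)^2$.
By \ref{ss:exe} it has no non-zero isotropic element, and this remains true after scaling the form by the odd unit $-p^m$.
So $P\otimes\Z_2$ has no proper even overlattice, and Lemma \ref{lem:scale} gives $L\otimes\Z_2=P\otimes\Z_2$.
Since $N\otimes\Z_2$ is unimodular, the rank $2$ lattice $\Pi\otimes\Z_2$ also has discriminant group $(\Z/2)^2$.
Hence $v/2$ lies in its dual, and there is a vector
\[
v/2+y\in N\otimes\Z_2\qquad\text{with } y\in V\otimes\Q_2.
\]
Here $y\in C_0\otimes\Z_2$, but $y\notin L\otimes\Z_2$ because $v$ is primitive.
Therefore $C_0/P$ contains a class of order $2$ in $P^*/P$.
By Lemma \ref{lem:HS}, $C_0$ contains a non-zero vector of square greater than $-4p^m\geq -4$.
It is orthogonal to the ample class $h$, which contradicts Lemma \ref{lem:curves}.
This proves (i).

Suppose that $\McL$ acts on $M$ and that $v^2=2$.
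Since $2$ splits in $\Q(\sqrt{-15})$, the prime $p$ is odd.
Hence $C\otimes\Z_p=v^\perp\otimes\Z_p$ is an integral lattice.
The Leech form on $P$ is not divisible by $p$, as $G$ acts trivially on $P^*/P$.
So $m\geq 0$, and Lemma \ref{lem:scale} gives $m=0$.
The plane $\Q v\oplus\Q h$ has determinant $15$ modulo squares and represents $2$. Thus
\[
N\otimes\Q\;\cong\;\bigl(\langle 2\rangle\oplus\langle 30\rangle\oplus B^\perp(-1)\bigr)\otimes\Q.
\]
By \ref{ss:exe}, this is the rational Mukai lattice of a supersingular surface in characteristic $5$.
It is hyperbolic at all primes other than $5$, so $p=5$ by \eqref{eq:nonsplit}.
This proves (ii). \qed

\subsection{Two consequences}

A perfect group acting on a complex hyperk\"ahler variety fixes the symplectic form, its conjugate and, if it is finite, an ample class.
In our examples the invariant part of $H^2$ is a line. This gives:

\begin{Corollary}
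The varieties in Theorem \ref{thm} lift to characteristic zero, but the actions do not lift to any projective hyperk\"ahler variety.
\end{Corollary}

The groups can also be seen on more familiar varieties, at the price of acting only birationally.

\begin{Corollary}
There are supersingular K3 surfaces $Y$ in characteristic $2$ and $Y'$ in characteristic $5$ such that
\[
\HS\subset\operatorname{Bir}(Y^{[4]}),\qquad \McL\subset\operatorname{Bir}(Y'^{[2]}).
\]
\end{Corollary}

\begin{proof}
In both constructions of \ref{ss:exe} we have $\langle v,N\rangle=\Z$; for $\HS$ use $b_1\cdot(b_1-b_2)/2=1$.
The same then holds for the Mukai vector $v'$ of the moduli space $M$.
By Eichler's criterion there is an isotropic $e\in N$ with $\langle v',e\rangle=\pm1$.
Such vectors span $N\otimes\Q$, so we may take $e$ of positive rank.
Let $Y$ be the K3 surface of stable sheaves of class $e$ for a generic polarisation, and lift all these data.
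In characteristic zero, $M$ is birational to $Y^{[n]}$ by \cite[Cor.~1.3]{BM2}.
The special fibres have trivial canonical bundle and are thus not ruled, so the birational map specialises \cite{MM}.
It is an isomorphism in codimension one.
Hence $Y^{[n]}$ has Picard number $23$, and $Y$ is supersingular.
\end{proof}

\section{Other characteristics}
\label{s:p}

We conclude with the proof of Theorem \ref{thm2}.

Let a sporadic group $G$ act on a moduli space $M$.
It fixes an ample class, so it has a faithful representation of dimension at most $22$.
By \cite{KM} the character of this representation is rational.
The sporadic groups with a non-trivial character of degree at most $22$ are
$M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $\HS$, $\McL$ and $J_2$ \cite{ATLAS}.
For $J_2$ the irreducible ones have degree $14$ or $21$, and they are irrational.
So $J_2$ is excluded.
The conditions on $p$ in Theorem \ref{thm2} are now necessary by Theorem \ref{thm} and Lemma \ref{lem:split}.

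It remains to construct actions of $\McL$ and $M_{23}$ at all primes which do not split.
We apply Proposition \ref{prop} to the lattices \eqref{eq:Pi} with the following parameters:
$$
\begin{array}{c|l|cc|c}
\hline
G & p & a & t & \dim M\\
\hline
\McL & 5 & 2 & 1 & 4\\
\McL & 3 & 4 & 1 & 6\\
\McL & p\equiv 7,13 \bmod 15 & 2 & p & 2p+2\\
\McL & p\equiv 11,14 \bmod 15 & 4 & p & 4p+2\\
\hline
M_{23} & 23 & 2 & 1 & 4\\
M_{23} & p \text{ a non-square modulo } 23 & 2 & p & 2p+2\\
\hline
\end{array}
$$
In each row, $-at$ is a square modulo every prime $l\neq p$ dividing $D$, so these parts of the discriminant group are glued away.
If $t=1$, then $-a$ is a non-square modulo $p$, which leaves the anisotropic form on $(\Z/p)^2$.
If $t=p$, what remains is the $p$-part of $\Pi^\vee/\Pi$.
This is the reduction of a binary form of discriminant $-D$, so it is anisotropic because $p$ is inert.
In all cases we obtain the Mukai lattice of the surface with $\sigma=1$ in characteristic $p$.
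Condition \eqref{eq:glue} was checked in \ref{ss:exe}.
Hence $G$ acts on a moduli space of dimension $at+2$, and Theorem \ref{thm2} follows. \qed

\end{document}
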